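\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Inv}{Inv}
\newcommand{\Att}{\mathsf{Att}}
\newcommand{\RC}{\mathsf{RC}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sR}{\mathsf{R}}

\title{A short proof of Priestley duality for recurrent components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kalies and Vandervorst proved that, for a continuous and proper dynamical
system on a compact space, the ordered space of recurrent components is the
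Priestley spectrum of the lattice of attractors. We give a short proof from the
definitions. One application of the finite intersection property realizes a
prime ideal by a recurrent point, without limit sets, Morse representations or
inverse limits. The proof works for every sublattice of attractors and does not
need compact fibers.
\end{abstract}

\section{Introduction}

An attractor $A$ and its dual repeller $A^*$ divide the recurrent points of a
dynamical system $\varphi$ into two parts. Taken together, these divisions cut
the recurrent set $\sR(\varphi)=\bigcap_A(A\cup A^*)$ into the
\emph{recurrent components} $\RC(\varphi)$, which inherit a partial order and a
quotient topology. The attractors form a bounded, distributive lattice
$\Att(\varphi)$, whose prime ideals form a second ordered space, the
\emph{spectrum} $\Sigma\Att(\varphi)$. The main theorem of Kalies and
Vandervorst, \cite[Thm.~A]{KV}, identifies the two spaces when the phase space
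is compact and the maps $\varphi^t$ are continuous and \emph{proper}, i.e.\
closed with compact fibers. We prove it in the following stronger form. No
separation axiom is assumed.

\medskip
\noindent\textbf{Theorem A.} (Thm.~\ref{main})
\emph{For a continuous and closed dynamical system $\varphi$ on a compact
space, the map $[x]\mapsto\{A\in\Att(\varphi)\mid x\notin A\}$ is a
homeomorphism and an order-isomorphism from $\RC(\varphi)$ onto
$\Sigma\Att(\varphi)$.}
\medskip

The difficulty is to find a recurrent point for a given prime ideal $I$. The
proof in \cite{KV} first describes attractors and repellers as limit sets,
which is where compact fibers enter. For a finite sublattice it then uses
join-irreducible elements and the Morse representation theory of \cite{KMV3}
to obtain a nonempty Morse set $A\cap A'^*$. Finally, it passes to the limit
over all finite sublattices, cf.\ \cite[Sect.~3, 5 and 6, App.~A and B]{KV}.

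We replace the Morse sets by the closed sets
\[
A\smallsetminus U,\qquad A\notin I,\quad
U\text{ an open attracting neighborhood with }\Inv(U)\in I.
\]
These are nonempty for a trivial reason: an invariant subset of $U$ lies in
$\Inv(U)$. By compactness they have a common point. That point is recurrent,
because every preimage $\varphi^{-s}(U)$ is again an admissible choice of $U$.
This is the whole existence argument.

The same proof applies to any sublattice $\sA\subseteq\Att(\varphi)$. The Morse
representations $\sM\sA$ of the finite sublattices are therefore obtained as a
special case, and \cite[Thm.~B]{KV} follows.

\medskip
\noindent\textbf{Theorem B.} (Thm.~\ref{limit})
\emph{Under the hypotheses of Theorem A,
$\RC(\varphi)\cong\varprojlim\sM\sA$ as ordered topological spaces, where
$\sA$ ranges over the finite sublattices of $\Att(\varphi)$.}
\medskip

The description of chain recurrence by attractor-repeller pairs is due to
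Conley, \cite{Conley}. The lattice point of view was developed by Robbin and
Salamon, \cite{RS}, and by Kalies, Mischaikow and Vandervorst,
\cite{KMV1,KMV3}. Theorem A has recently been applied to product systems in
\cite{KW}; the only earlier proof that we know is the one in \cite{KV}. From
that paper we take the definitions, the maps $\Phi$ and $\Psi$, the
identity \eqref{trace} and the closing compact-to-Hausdorff argument. Locating
a prime ideal at a point by compactness is a standard device of Stone and
Priestley duality, cf.\ \cite{Priestley}, \cite[Ch.~11]{DP}. Our contribution
is to apply it directly to the sets $A\smallsetminus U$. The proof of Theorem A
is contained in Sections \ref{pairs} and \ref{iso} and relies on none of the
cited results.

\section{Attractor-repeller pairs}\label{pairs}

Let $\mathbb T$ be $\mathbb Z$ or $\mathbb R$. A \emph{dynamical system}
consists of maps $\varphi^t\colon X\to X$, for $t\ge0$ in $\mathbb T$, with
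$\varphi^0=\mathrm{id}$ and $\varphi^{t+s}=\varphi^t\circ\varphi^s$. It is
\emph{continuous}, \emph{closed} or \emph{proper} if every $\varphi^t$ is.
Continuity in $t$ is not required, and $\varphi^{-t}$ denotes the preimage. A
set $S$ is \emph{invariant} if $\varphi^t(S)=S$ for all $t\ge0$, and
\emph{forward invariant} if $\varphi^t(S)\subseteq S$ for all $t\ge 0$. The
largest invariant and forward invariant subsets of $S$ are $\Inv(S)$ and
$\Inv^+(S)$.

\medskip
\noindent\textbf{Unless stated otherwise, $X$ is compact and $\varphi$ is
continuous and closed.} In particular $\varphi^t(\cl S)=\cl\varphi^t(S)$ for
every $S\subseteq X$.

\subsection{Attractors}

A set $U$ is an \emph{attracting neighborhood} if, for some $\tau>0$, we have
$\varphi^t(\cl U)\subseteq\Int U$ whenever $t\ge\tau$. Its \emph{attractor} is
$A_U:=\Inv(\cl U)$ and its \emph{repeller} is $R_U:=\Inv^+(U^c)$. An invariant
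subset of $\cl U$ equals its image under $\varphi^\tau$, so it lies in
$\Int U$. A forward orbit that meets $\cl U$ eventually stays in $\Int U$.
Hence $\Int U$ is an attracting neighborhood with the same attractor and
repeller, and it suffices to consider the family $\sN$ of \emph{open}
attracting neighborhoods. For $U\in\sN$,
\begin{equation}\label{AR}
A_U=\Inv(U)=\Inv(\cl U),\qquad
R_U=X\smallsetminus\bigcup_{s\ge0}\varphi^{-s}(U).
\end{equation}
Thus $A_U\subseteq U$, while $R_U$ is closed and disjoint from $U$. The
following facts are standard, cf.\ \cite{KMV1,KV}.

\begin{lemma}\label{att}
Let $U,V\in\sN$ and $s\ge0$. Then,
\begin{description}
\item[(i)] $A_U$ is closed;
\item[(ii)] $\varphi^{-s}(U)$ belongs to $\sN$ and has attractor $A_U$;
\item[(iii)] $U\cap V$ and $U\cup V$ belong to $\sN$, with
$A_{U\cap V}=\Inv(A_U\cap A_V)$ and $A_{U\cup V}=A_U\cup A_V$.
\end{description}
\end{lemma}

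\begin{proof}
\textbf{(i)} Since $\varphi^t(\cl A_U)=\cl\varphi^t(A_U)=\cl A_U$, the set
$\cl A_U$ is an invariant subset of $\cl U$. So it is contained in $A_U$.

\textbf{(ii)} The set $W=\varphi^{-s}(U)$ is open and
$\varphi^s(\cl W)\subseteq\cl U$. For $t\ge\tau$ we get
$\varphi^s(\varphi^t(\cl W))\subseteq\varphi^t(\cl U)\subseteq U$, i.e.\
$\varphi^t(\cl W)\subseteq W$. An invariant set $S=\varphi^s(S)$ lies in $W$
exactly when it lies in $U$.

\textbf{(iii)} Both sets belong to $\sN$, with the larger of the two times
$\tau$. An invariant set lies in $U\cap V$ exactly when it lies in
$A_U\cap A_V$, which gives the first formula. Clearly
$A_U\cup A_V\subseteq A_{U\cup V}$. Given $x_0\in A_{U\cup V}$, choose
$x_1,x_2,\dots\in A_{U\cup V}$ with $\varphi^1(x_{n+1})=x_n$. The complete
orbit $S=\{\varphi^t(x_n)\mid t,n\ge0\}$ is invariant. One of the two
neighborhoods, say $U$, contains $x_m$ for infinitely many $m$. Taking such an
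$m$ large gives $\varphi^t(x_n)=\varphi^{t+m-n}(x_m)\in U$. Hence
$x_0\in S\subseteq A_U$.
\end{proof}

By (iii), the set of attractors $\Att(\varphi)$, with join $A\cup A'$ and meet
$A\wedge A':=\Inv(A\cap A')$, is a homomorphic image of the lattice of sets
$\sN$. It is therefore a distributive lattice, ordered by inclusion, with
bounds $A_\varnothing=\varnothing$ and $A_X$.

\subsection{Duality}

The next lemma shows that $R_U$ depends only on the attractor $A=A_U$, so that
we may define the \emph{dual repeller} by $A^*:=R_U$. The proof is Birkhoff's
argument for the existence of minimal sets, cf.\ \cite{Birkhoff}.

\begin{lemma}\label{dual}
If $U,V\in\sN$ and $A_U\subseteq A_V$, then $R_V\subseteq R_U$.
\end{lemma}

\begin{proof}
Suppose $x\in R_V\smallsetminus R_U$. The forward orbit of $x$ avoids $V$ and
eventually stays in $U$. The closure of a tail of this orbit is thus a
nonempty, closed, forward invariant subset of $(\cl U)\smallsetminus V$. By
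compactness and Zorn's lemma there is a minimal such subset $M$. Each
$\varphi^t(M)\subseteq M$ is again such a subset, so $M$ is invariant. Then
$M\subseteq A_U\subseteq A_V\subseteq V$, a contradiction.
\end{proof}

\begin{remark}
In \cite{KV} the dual repeller is written as
$\alpha(U^c)=\bigcap_{t\ge0}\cl\bigcup_{s\ge t}\varphi^{-s}(U^c)$. This is the
same set. Indeed, $R_U\subseteq\varphi^{-s}(U^c)$ for all $s$. A point outside
$R_U$ lies in some open set $\varphi^{-r}(\Int U)$, which misses
$\varphi^{-s}(U^c)$ for all $s\ge r+\tau$.
\end{remark}

\section{The Priestley isomorphism}\label{iso}

Let $\sA\subseteq\Att(\varphi)$ be a sublattice, finite or infinite.
Sublattices are understood to contain both bounds, and homomorphisms to
preserve them. Define
\[
\sR(\varphi;\sA):=\bigcap_{A\in\sA}(A\cup A^*),
\]
and write $x\le x'$ for two points of this set if every $A\in\sA$ that
contains $x'$ also contains $x$. The equivalence classes $[x]$ of this
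preorder form the poset $\RC(\varphi;\sA)$. It carries the quotient of the
subspace topology on $\sR(\varphi;\sA)$. For $\sA=\Att(\varphi)$ we obtain
$\sR(\varphi)$ and $\RC(\varphi)$.

A \emph{prime ideal} of $\sA$ is the preimage of $0$ under a homomorphism
$\sA\to\{0,1\}$. The spectrum $\Sigma\sA$ is the set of prime ideals, ordered
by inclusion. Its \emph{Priestley topology} is generated by the sets
$\jmath(A)=\{I\mid A\notin I\}$, $A\in\sA$, and their complements. It is
Hausdorff, since distinct prime ideals are separated by some $\jmath(A)$.

\begin{theorem}\label{main}
The map
\[
\Phi\colon\RC(\varphi;\sA)\to\Sigma\sA,\qquad
[x]\mapsto I_x:=\{A\in\sA\mid x\notin A\},
\]
is a homeomorphism and an order-isomorphism. Its inverse is
\begin{equation}\label{Psi}
\Psi(I)=\Bigl(\bigcap_{A\in\sA\smallsetminus I}A\Bigr)\cap
        \Bigl(\bigcap_{A\in I}A^*\Bigr).
\end{equation}
\end{theorem}

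\begin{proof}
Write $\sR=\sR(\varphi;\sA)$.

\textbf{(i)} \emph{$\Phi$ is a continuous order-embedding.} Since $U$ contains
$A_U$ and misses $A_U^*$,
\begin{equation}\label{trace}
\sR\cap A_U=\sR\cap U\qquad\text{for all }U\in\sN\text{ with }A_U\in\sA.
\end{equation}
By \eqref{trace} and Lemma \ref{att}(iii), the map $A\mapsto\sR\cap A$ is a
homomorphism from $\sA$ to the subsets of $\sR$. Hence $I_x$ is a prime ideal
for every $x\in\sR$. By definition, $x\le x'$ means $I_x\subseteq I_{x'}$, so
$\Phi$ is a well-defined order-embedding. The preimage of $\jmath(A_U)$ under
$x\mapsto I_x$ is the set in \eqref{trace}, which is both closed and open in
$\sR$. So $\Phi$ is continuous.

\textbf{(ii)} \emph{$\Phi$ is surjective.} For $I\in\Sigma\sA$ consider the
family of closed sets
\[
\mathcal F=\{A\smallsetminus U\mid A\in\sA\smallsetminus I,\ U\in\sN,\ A_U\in I\}.
\]
No member is empty, for $A\subseteq U$ would give $A\subseteq A_U$ and hence
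$A\in I$. The intersection of two members $A\smallsetminus U$ and
$A'\smallsetminus U'$ contains $(A\wedge A')\smallsetminus(U\cup U')$. This is
again a member, because $A\wedge A'\notin I$ and
$A_{U\cup U'}=A_U\cup A_{U'}\in I$. By compactness, some point $x$ lies in
every member of $\mathcal F$.

If $A\in\sA\smallsetminus I$, then $x\in A\smallsetminus\varnothing=A$. If
$A_U\in I$, then $A_X\smallsetminus\varphi^{-s}(U)\in\mathcal F$ for all
$s\ge0$ by Lemma \ref{att}(ii), so $x\in A_U^*$ by \eqref{AR}. Thus
$x\in\Psi(I)$. Since $A\cap A^*=\varnothing$ for every attractor, $\Psi(I)$ is
precisely the set of points $y\in\sR$ with $I_y=I$. This proves surjectivity
and the formula for the inverse.

\textbf{(iii)} \emph{$\Phi$ is a homeomorphism.} The set $\sR$ is closed in
$X$, so its quotient $\RC(\varphi;\sA)$ is compact. A continuous bijection
from a compact space to a Hausdorff space is a homeomorphism.
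\end{proof}

Taking $\sA=\Att(\varphi)$ proves Theorem A.

\section{Properties of the recurrent components}

In this section we recover the statements that accompany Theorem A in
\cite{KV} and examine the hypotheses.

\subsection{Invariance}

For general systems the recurrent set is defined in \cite{KV} as
$\Inv\bigl(\bigcap_U(A_U\cup R_U)\bigr)$. For proper systems this agrees with
the definition above, by the following proposition. It is the only place where
compact fibers are used, and they are used as in \cite[App.~A]{KV}.

\begin{proposition}
If $\varphi$ is proper, then every $\xi\in\RC(\varphi;\sA)$ is invariant, and
hence so is $\sR(\varphi;\sA)$.
\end{proposition}

\begin{proof}
Let $\xi=\Psi(I)$ and $t\ge0$. A forward orbit that meets $U\in\sN$ eventually
stays in $U$, so $\varphi^{-t}(A^*)=A^*$ for every attractor $A$. Together
with \eqref{Psi} this gives $\varphi^t(\xi)\subseteq\xi$. Conversely, let
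$x\in\xi$. The sets $\varphi^{-t}(x)\cap A$, for $A\in\sA\smallsetminus I$,
are nonempty, directed downward, and closed in the compact fiber
$\varphi^{-t}(x)$. They have a common point $y$. For $A\in I$ we also have
$y\in\varphi^{-t}(A^*)=A^*$. Hence $y\in\xi$ and $\varphi^t(y)=x$.
\end{proof}

\subsection{Profinite structure}

For a finite sublattice $\sA$ put $\sM\sA:=\RC(\varphi;\sA)$, a finite
discrete poset. If $\sA\subseteq\sA'$, then each element of $\sM\sA'$ lies in
a unique element of $\sM\sA$, which makes these posets an inverse system.

\begin{remark}
The poset $\sM\sA$ is the Morse representation of \cite{KMV3}. The prime
ideals of a finite $\sA$ are the sets $I=\{B\in\sA\mid A\not\subseteq B\}$
with $A$ join-irreducible, and they are ordered as these $A$ are, cf.\
\cite[Sect.~2]{KMV3}. Let $A^\triangleleft$ be the immediate predecessor of
$A=A_U$. We claim that $\Psi(I)$ is the Morse set
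$A\cap(A^\triangleleft)^*$. It is contained in this set by \eqref{Psi}.
Conversely, let $x\in A\cap(A^\triangleleft)^*$. Then $x$ lies in every
$B\in\sA\smallsetminus I$. If $A_V\in I$, then
$A_{U\cap V}\subseteq A^\triangleleft$, so the forward orbit of $x$ avoids
$U\cap V$ by Lemma \ref{dual}. It stays in $A\subseteq U$, so it avoids $V$,
and $x\in A_V^*$.
\end{remark}

\begin{theorem}\label{limit}
$\RC(\varphi)$ is homeomorphic and order-isomorphic to $\varprojlim\sM\sA$.
\end{theorem}

\begin{proof}
Theorem \ref{main} identifies $\RC(\varphi)$ with $\Sigma\Att(\varphi)$, each
$\sM\sA$ with $\Sigma\sA$, and the bonding maps with $I\mapsto I\cap\sA$. What
remains is the usual profinite description of a spectrum, cf.\ \cite{Speed}.
By distributivity, every finite set of attractors lies in a finite sublattice.
Hence $I\mapsto(I\cap\sA)_{\sA}$ is an order-isomorphism from
$\Sigma\Att(\varphi)$ onto $\varprojlim\Sigma\sA$, whose inverse takes the
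union of a compatible family. It is continuous, since $I\cap\sA$ is determined
by finitely many clopen conditions on $I$. Its domain is compact by Theorem
\ref{main} and its target is Hausdorff, so it is a homeomorphism.
\end{proof}

\subsection{Examples}

The first example shows that Theorem A covers systems that are not proper. The
second shows that closedness cannot be dropped as well.

\begin{example}
Let $X=\mathbb N\cup\{*\}$, where the open sets are $X$ and the subsets of
$\mathbb N$. This space is compact. The map that fixes $*$ and sends
$\mathbb N$ to $1$ is continuous and closed, as are its iterates. Its fiber
over $1$ is infinite and discrete, and hence not compact.
\end{example}

\begin{example}
Let $X=\mathbb Z$, where the open sets are the cofinite sets and the subsets of
$P=\{n\mid n<0\}$. This is a compact $T_1$-space. The map that fixes $P$
pointwise and sends $n\ge0$ to $n+1$ is continuous and injective, so its
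iterates have compact fibers. We have $A_X=P$ and $R_X=\varnothing$, and a
fixed point lies in $A_U\cup R_U$ for every $U$. The recurrent set is
therefore $P$. Each point of $P$ is clopen and fixed, so it is an attractor.
Thus $\RC(\varphi)$ is infinite and discrete. It is not homeomorphic to the
spectrum of any bounded, distributive lattice, since such spectra are compact,
\cite{Priestley}.
\end{example}

\end{document}
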